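\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{subsec}[theorem]{}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\gal}{\mathfrak{g}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bPic}{\mathbf{Pic}}
\DeclareMathOperator{\ob}{ob}
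\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alb}{Alb}

\title{The elementary obstruction over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14G05; Secondary: 14F22, 14K15, 14M17}
\keywords{Elementary obstruction, rational points, homogeneous spaces,
semiabelian varieties, Weil restriction}

\begin{document}

\begin{abstract}
Let $k$ be a function field in at least two variables over a field of
characteristic zero. We prove that a torsor under a semiabelian $k$-variety
is trivial as soon as its elementary obstruction vanishes. It follows that,
for $k$-varieties, the vanishing of the elementary obstruction is preserved
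by extension of scalars, products and Weil restriction. If $k$ is the
function field of a complex surface, it also follows that there is no other
obstruction to rational points on homogeneous spaces of arbitrary connected
algebraic groups with connected stabilizers. Over $\C((s))((t))$ we show
that the statements on products and on Weil restriction are false.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero with algebraic closure $\kbar$,
and let $X$ be a smooth geometrically integral $k$-variety. A $k$-point of
$X$ gives rise to a Galois-equivariant retraction of the inclusion
$\kbar^*\subset\kbar(X)^*$. Following Colliot-Th\'el\`ene and Sansuc
\cite{CTS}, one says that the \emph{elementary obstruction} vanishes, and
writes $\ob(X)=0$, when such a retraction exists. Two questions arise. When
does $\ob(X)=0$ force $X$ to have a $k$-point? And does this condition, like
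the existence of a point, survive extension of scalars, products and Weil
restriction?

Borovoi, Colliot-Th\'el\`ene and Skorobogatov \cite{BCS} studied the first
question for homogeneous spaces with connected geometric stabilizers. Over
$p$-adic fields they answered it for all connected algebraic groups, linear
or not, and over number fields they obtained results that depend on the
finiteness of Tate--Shafarevich groups. Over the function field of a complex
surface their theorem is confined to \emph{linear} groups. The arithmetic
duality theorems, which take care of abelian varieties in the other cases,
are not available there.

The question on extension of scalars was also raised in \cite[\S2.1]{BCS};
see \cite[Question 3.1]{Wittenberg}. Wittenberg \cite{Wittenberg} gave a
positive answer over $p$-adic and real closed fields and, assuming the
finiteness of Tate--Shafarevich groups, over number fields. He gave a
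negative answer over $\C((t))$. The question on Weil restriction was posed by
Wouters \cite{Wouters}, who answered it positively under assumptions on the
geometric Picard group. We treat all of these questions over the following
fields.

\begin{definition}\label{def:hff}
A field $k$ of characteristic zero is a \emph{higher function field} if it
is finitely generated, and of transcendence degree at least $2$, over some
subfield $k_0$.
\end{definition}

Nothing is required of $k_0$. Examples are $\C(x,y)$, $\R(x,y)$,
$\Q_p(x,y)$, $\Q(x,y)$ and all of their finitely generated extensions.

\begin{maintheorem}\label{thm:main}
Let $k$ be a higher function field.

\smallskip
(a) A torsor $Y$ under a semiabelian $k$-variety has a $k$-point if and only
if $\ob(Y)=0$.

\smallskip
(b) Let $X$ and $X'$ be smooth geometrically integral $k$-varieties with
$\ob(X)=0$ and $\ob(X')=0$. Then $\ob(X\times_kX')=0$, and $\ob(X_K)=0$ for
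every field extension $K/k$.

\smallskip
(c) Let $l/k$ be a finite extension and $X$ be a smooth quasi-projective
geometrically integral $l$-variety. Then $\ob(R_{l/k}X)=0$ if and only if
$\ob(X)=0$.

\smallskip
(d) Suppose that $k$ is the function field of a surface over an
algebraically closed field. Let $X$ be a homogeneous space of a connected
algebraic $k$-group, not necessarily linear, with connected geometric
stabilizers. Then $X$ has a $k$-point if and only if $\ob(X)=0$.
\end{maintheorem}

To our knowledge, (a) is new already for curves of genus one over $\C(x,y)$.
It is false over $\C(x)$, see Example \ref{ex:one-variable}. Our second
result shows that over general fields the answer to Wouters's question is
negative.

\begin{theorem}\label{thm:examples}
Let $k=\C((s))((t))$.

\smallskip
(a) There are smooth projective $k$-curves $X_1$, $X_2$ of genus one such
that $\ob(X_1)=0$ and $\ob(X_2)=0$, but $\ob(X_1\times_kX_2)\ne0$.

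\smallskip
(b) For every finite extension $l\neq k$ of $k$ there is a torsor $X$ under
an abelian surface over $l$ such that $\ob(X)=0$, but $\ob(R_{l/k}X)\ne0$.
\end{theorem}

The heart of the paper is part (a) of the Main Theorem. In Section
\ref{sect:brauer} we use the Lefschetz hyperplane theorem to show that, on a
smooth variety over a higher function field, only finitely many Brauer
classes vanish at all closed points. This takes the place of a duality
theorem, but it only bounds the order of a torsor. In Section
\ref{sect:semiabelian} we apply the bound to a suitable $n$-covering of the
given torsor, and conclude that the latter is trivial. The other parts are
deduced in Sections \ref{sect:scalars} and \ref{sect:homogeneous}, by
reductions adapted from \cite{Wittenberg} and from \cite{Borovoi, BCS},
respectively. Theorem \ref{thm:examples} is proved in Section
\ref{sect:examples}.

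\tableofcontents

\noindent\emph{Notation.}

All fields have characteristic zero. Unless stated otherwise, $k$ is an
arbitrary such field. We write $\gal=\Gal(\kbar/k)$, and
$\gal_K=\Gal(\kbar/K)$ for $k\subset K\subset\kbar$. Galois modules are
discrete, and $\Ext_\gal$ is computed in the category of discrete modules.
For a $k$-variety $X$ we put $\ov X=X\times_k\kbar$, and $\kbar[X]^*$ is the
group of invertible regular functions on $\ov X$. We write
$\Br X=H^2_{\text{\rm \'et}}(X,\Gm)$. If $X$ is smooth and integral, this
group embeds in the Brauer group of the function field, and so is torsion.
The Picard scheme of a projective variety $X$ is denoted by $\bPic_X$.
Semiabelian varieties, and their actions on torsors, are written additively.

\section{First properties}\label{sect:first}

\begin{subsec}
Let $X$ be a smooth geometrically integral $k$-variety. The $\gal$-module
$\kbar(X)^*$ is an extension of $\kbar(X)^*/\kbar^*$ by $\kbar^*$, and
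$\ob(X)$ is by definition the class of this extension
\cite[Definition 2.2.1]{CTS}. It depends only on the function field of $X$.
Since $\Div\ov X$ is a permutation module, Shapiro's lemma and Hilbert's
Theorem 90 give
\begin{equation}\label{eq:div}
\Ext^1_\gal(\Div\ov X,\kbar^*)=0 .
\end{equation}
The two lemmas of this section are standard; compare \cite[\S2]{BCS}.
\end{subsec}

\begin{lemma}\label{lem:basic}
Let $X$ and $Y$ be smooth geometrically integral $k$-varieties.

\smallskip
(a) The class $\ob(X)$ is killed by the degree of any closed point of $X$.

\smallskip
(b) If $\ob(X)=0$ and there is a rational map $X\dashrightarrow Y$, then
$\ob(Y)=0$.

\smallskip
(c) If $\ob(X)=0$, then $\ob(X_K)=0$ for every finite extension $K/k$.

\smallskip
(d) If $\kbar[X]^*=\kbar^*$ and $\Pic\ov X=0$, then $\ob(X)=0$.
\end{lemma}

\begin{proof}
For a point of degree $1$, (a) is \cite[Proposition 2.2.2]{CTS}. The general
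case follows by restriction and corestriction. Part (b) is
\cite[Lemma 3.1.2]{Wittenberg}, and (c) is clear. In (d) we have
$\kbar(X)^*/\kbar^*=\Div\ov X$, so \eqref{eq:div} applies.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $X$ be a smooth projective geometrically integral $k$-variety. Let
$\Theta$ be a $\gal$-submodule of $\kbar(X)^*$ which contains $\kbar^*$ and
admits an equivariant retraction $r\colon\Theta\to\kbar^*$. Let $D$ be a
divisor on $\ov X$ such that $\sigma D-D\in\dv(\Theta)$ for all
$\sigma\in\gal$. Then the class of $D$ comes from $\Pic X$.

In particular, if $\ob(X)=0$, then $\Pic X\to(\Pic\ov X)^\gal$ is surjective.
\end{lemma}

\begin{proof}
There is a unique $f_\sigma\in\Theta$ with $\dv f_\sigma=\sigma D-D$ and
$r(f_\sigma)=1$. The function $f_\sigma\cdot\sigma(f_\tau)/f_{\sigma\tau}$ is
a constant killed by $r$, so it equals $1$. Thus $(f_\sigma)$ is a continuous
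cocycle with values in $\kbar(X)^*$. By Hilbert's Theorem 90 we have
$f_\sigma=\sigma(h)/h$ for some $h\in\kbar(X)^*$, and the divisor $D-\dv h$
is $\gal$-invariant.
\end{proof}

\section{Brauer classes vanishing at all closed points}\label{sect:brauer}

For a smooth $k$-variety $V$ we put
\[
B(V)=\{\beta\in\Br V\mid \beta(P)=0\in\Br k(P)
\text{ for every closed point }P\in V\}.
\]

\begin{proposition}\label{prop:finite}
Let $k$ be a higher function field and $V$ be a smooth integral $k$-variety.
Then the group $B(V)$ is finite.
\end{proposition}

The proof uses the following consequence of the Lefschetz hyperplane theorem.

\begin{lemma}\label{lem:lefschetz}
Let $\cV\subset\PP^N_\kappa$ be a smooth projective geometrically integral
variety of dimension $d\ge3$ over a field $\kappa$. Let $S\subset\cV$ be a
surface obtained by taking $d-2$ successive smooth hyperplane sections. Then
the restriction map $\Br\cV\to\Br S$ has finite kernel.
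\end{lemma}

\begin{proof}
First suppose that $\kappa$ is algebraically closed. By the Kummer sequence,
the Brauer group of a smooth projective variety does not change under
extensions of algebraically closed fields. Hence we may assume that
$\kappa=\C$. For a smooth projective complex variety $W$ put
$\Lambda(W)=H^2(W,\Z)/\NS W$. There is a functorial exact sequence
\[
0\to\Lambda(W)\otimes\Q/\Z\to\Br W\to H^3(W,\Z)_{\rm tors}\to0 .
\]
The exponential sequence embeds $\Lambda(W)$ into $H^2(W,\cO_W)$. By the
Lefschetz theorem, $H^2(\cV,\cO_\cV)\to H^2(S,\cO_S)$ is injective. So
$\Lambda(\cV)\to\Lambda(S)$ is an injective map of lattices, and it has
finite kernel after tensoring with $\Q/\Z$. As $H^3(\cV,\Z)_{\rm tors}$ is
finite, the lemma holds in this case.

Now let $\kappa$ be arbitrary, with absolute Galois group $\Gamma$. Put
$\Br_1W=\ker[\Br W\to\Br\ov W]$. By the first case, it is enough to show
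that $\Phi=\ker[\Br_1\cV\to\Br_1S]$ is finite. Since $\Phi$ is torsion, it is
enough to show that it is finitely generated. By the Lefschetz theorem,
$\Pic\ov\cV\to\Pic\ov S$ is injective and is an isomorphism on $\Pic^0$. Its
cokernel $Q$ is therefore finitely generated. For $W=\cV$ and $W=S$ we have
compatible Hochschild--Serre sequences
\[
(\Pic\ov W)^\Gamma\to\Br\kappa\to\Br_1W\to H^1(\kappa,\Pic\ov W).
\]
The image of $\Phi$ in $H^1(\kappa,\Pic\ov\cV)$ dies in
$H^1(\kappa,\Pic\ov S)$, so it is a subquotient of $Q^\Gamma$. An element of
$\Phi$ with trivial image comes from an element of $\Br\kappa$ that dies in
$\Br S$, and hence from $(\Pic\ov S)^\Gamma$. Such elements form a quotient
of $(\Pic\ov S)^\Gamma/(\Pic\ov\cV)^\Gamma\subset Q$. Thus $\Phi$ is finitely
generated.
\end{proof}

\begin{subsec}\emph{Proof of Proposition \ref{prop:finite}.}
We may assume that $\dim V\ge1$. Passing to a dense open subset can only
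enlarge $B(V)$, so we may assume that $V$ is affine. After enlarging the
subfield $k_0$ of Definition \ref{def:hff}, we may assume that $k$ is finite
over $k_0(x,y)=k_0(\PP^2)$. Spreading out and resolving singularities, we
find a smooth projective integral $k_0$-variety $\cV$, a surjective morphism
$f\colon\cV\to\PP^2_{k_0}$ and a dense open subset $\cU\subset\cV$ such that
$V$ is the generic fiber of $f|_\cU$. Put $d=\dim\cV\ge3$ and
$\kappa=H^0(\cV,\cO_\cV)$. Then $\cV$ is geometrically integral over
$\kappa$. Fix an embedding $\cV\subset\PP^N_\kappa$.

Let $\Pi\subset\PP^N_\kappa$ be a general linear subspace of codimension
$d-2$. Here ``general'' refers to a dense open subset of the Grassmannian;
such a subset has $\kappa$-points because $\kappa$ is infinite. By Bertini's
theorem, $S=\cV\cap\Pi$ is a smooth geometrically integral surface as in
Lemma \ref{lem:lefschetz}, and $S$ meets $\cU$. Every fiber of $f$ has
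dimension at least $d-2$ and so meets $\Pi$. Hence $S\to\PP^2$ is surjective
and generically finite, and the generic point of $S$ is a closed point of
$V$. Consequently,
\begin{equation}\label{eq:vanish}
\text{every $\beta\in B(V)$ restricts to $0$ in $\Br\kappa(S)$.}
\end{equation}

We claim that every $\beta\in B(V)\subset\Br\kappa(\cV)$ lies in $\Br\cV$. We
use purity for the Brauer group and the functoriality of residues, for which
see \cite[\S3.7]{CTSk}. Let $\Delta\subset\cV$ be the union of the prime
divisors at which $\beta$ has a non-zero residue, so that
$\beta\in\Br(\cV\setminus\Delta)$. Suppose that $\Delta\neq\emptyset$, and
let $D$ be a connected component of its smooth locus. The residue of $\beta$
along $D$ is a non-zero class $\chi\in H^1(D,\Q/\Z)$. It defines a connected
cyclic \'etale cover $D'\to D$ of degree greater than $1$.

Each geometric component of $D'$ is irreducible of dimension $d-1$ and is
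quasi-finite over $\PP^N$. By Bertini's theorems \cite[\S6]{Jouanolou}, a
general $\Pi$ meets $D$ transversally in a smooth curve $C$, and the preimage
of $\Pi$ in each geometric component of $D'$ is irreducible. The Galois group
of $\kappa$ permutes these components transitively, so $D'\times_DC$ is
connected. Hence $C$ is integral and $\chi|_C$ is non-zero at its generic
point. By transversality, $\chi|_C$ is the residue along $C$ of the
restriction of $\beta$ to $\kappa(S)$. This contradicts \eqref{eq:vanish} and
proves the claim.

Now fix one general $S$. Since $\Br S$ embeds in $\Br\kappa(S)$, the claim
and \eqref{eq:vanish} show that $B(V)\subset\ker[\Br\cV\to\Br S]$. This group
is finite by Lemma \ref{lem:lefschetz}.
\qed
\end{subsec}

\section{Torsors under semiabelian varieties}\label{sect:semiabelian}

Let $Z$ be a torsor under an abelian $k$-variety. We consider the following
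condition on $Z$.

\medskip
\noindent$(*)$ For every finite extension $K/k$, every $\gal_K$-invariant
class in $\Pic^0\ov Z$ comes from $\Pic Z_K$.
\medskip

\begin{proposition}\label{prop:bounded}
Let $A$ be an abelian variety over a higher function field $k$. There is an
integer $m\ge1$ such that $m[Z]=0$ in $H^1(k,A)$ for every $A$-torsor $Z$
satisfying $(*)$.
\end{proposition}

\begin{proof}
Let $A^t=\bPic^0_A$ be the dual abelian variety. By Proposition
\ref{prop:finite}, the group $B(A^t)$ is killed by some $e\ge1$. We show that
$m=2e$ works.

Let $Z$ satisfy $(*)$. For every $k$-variety $V$, the Leray spectral sequence
of $Z\times V\to V$ gives an exact sequence
\[
\Pic(Z\times V)\to\bPic_Z(V)\xrightarrow{\ \partial\ }\Br V ,
\]
functorial in $V$. Let $\iota\in\bPic_Z(A^t)$ be the canonical identification
of $A^t$ with $\bPic^0_Z$. For a closed point $P\in A^t$, the value of
$\partial(\iota)$ at $P$ is $\partial(\iota(P))$, which is zero by $(*)$.
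Thus $\partial(\iota)\in B(A^t)$, and $e\iota$ comes from a line bundle
$\mathcal L$ on $Z\times A^t$.

View $\mathcal L$ as a family of line bundles on $A^t$ parametrized by $Z$.
It defines a $k$-morphism $\varphi\colon Z\to\bPic_{A^t}$. Identify $\ov Z$
with $\ov A$ by choosing an origin. Then $\ov{\mathcal L}$ differs from the
$e$-th power of the Poincar\'e bundle by the pullback of a line bundle on
$\ov{A^t}$. Under the biduality $A=\bPic^0_{A^t}$ we therefore have
\[
\varphi(z+a)=\varphi(z)+ea\qquad(z\in Z(\kbar),\ a\in A(\kbar)).
\]
The image of $\varphi$ need not be the identity component of $\bPic_{A^t}$;
the torsors arising from the other components are those studied in \cite{PS}.
However, $\mathcal M\mapsto\mathcal M\otimes[-1]^*\mathcal M^{-1}$ is a
homomorphism $\bPic_{A^t}\to\bPic^0_{A^t}=A$ which restricts to
multiplication by $2$ on $A$. Composing it with $\varphi$, we get a
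$k$-morphism $\psi\colon Z\to A$ with $\psi(z+a)=\psi(z)+ma$. For
$z\in Z(\kbar)$ this gives $m(\sigma z-z)=\sigma\psi(z)-\psi(z)$ for all
$\sigma\in\gal$. Hence $m[Z]=0$.
\end{proof}

It is known that a torsor with vanishing elementary obstruction is divisible;
see \cite{Wittenberg}, and \cite{HS, EW} for the relation with abelianized
fundamental groups. The point of the next lemma is that the division can be
carried out so as to keep condition $(*)$.

\begin{lemma}\label{lem:divide}
Let $0\to T\to G\to A\to0$ be an extension of an abelian $k$-variety $A$ by a
$k$-torus $T$. Let $Y$ be a $G$-torsor with $\ob(Y)=0$, and let $n\ge1$. Then
there is a $G$-torsor $Y'$ such that $n[Y']=[Y]$ and the $A$-torsor $Y'/T$
satisfies $(*)$.
\end{lemma}

\begin{proof}
Put $F=\kbar(Y)$ and choose $y\in Y(\kbar)$. The morphism
\[
\pi\colon\ov G\to\ov Y,\qquad g\mapsto y+ng
\]
is a Galois \'etale cover with group $G[n](\kbar)$. It makes
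$\Omega=\kbar(G)$ a Kummer extension of $F$. Put
\[
\Theta=\{f\in\Omega^*\mid f^n\in F^*\},\qquad\Delta=\Theta^n\subset F^* .
\]
By Kummer theory, a set of representatives for $\Theta/F^*$ is an $F$-basis
of $\Omega$. In other words,
\begin{equation}\label{eq:kummer}
\Omega=F\otimes_{\Z[F^*]}\Z[\Theta].
\end{equation}

Let $\sigma\in\gal$. For each $c\in G(\kbar)$ with $nc=\sigma y-y$, the
semilinear automorphism $g\mapsto\sigma g+c$ of $\ov G$ lifts the action of
$\sigma$ on $\ov Y$. There are $[\Omega:F]$ such elements $c$, so in this way
we obtain each extension of $\sigma$ from $F$ to $\Omega$ exactly once. In
particular extensions exist, and so $\Delta$ is $\gal$-stable.

We use a retraction to choose these extensions coherently. Let
$r\colon F^*\to\kbar^*$ be an equivariant retraction, with kernel $N$. Since
$\kbar^*$ is divisible, $r$ extends to a homomorphism of abstract groups
$r'\colon\Theta\to\kbar^*$. Let $N'$ be its kernel, so that
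$\Theta=\kbar^*\times N'$. The map $f\mapsto f^n$ is an isomorphism
$N'\to\Delta\cap N$. Indeed, it is injective because all roots of unity lie
in $\kbar^*$. It is surjective because an element $f\in\Theta$ with
$f^n\in N$ has the same $n$-th power as $f/r'(f)\in N'$.

Transport the action of $\gal$ from $\Delta\cap N$ to $N'$ by this
isomorphism. On $N\subset N'$ we recover the given action. Thus
$\Theta=\kbar^*\times N'$ becomes a discrete $\gal$-module containing $F^*$
as a submodule, and $r'$ is equivariant. By \eqref{eq:kummer}, we obtain a
continuous action of $\gal$ on the field $\Omega$ extending the action on
$F$. As we saw above, $\sigma$ acts through $g\mapsto\sigma g+c_\sigma$ for a
unique $c_\sigma$ with $nc_\sigma=\sigma y-y$. Since this is a continuous
action, $(c_\sigma)$ is a continuous cocycle. Let $Y'$ be the corresponding
$G$-torsor. Then $n[Y']=[Y]$, the map $\pi$ descends to a $k$-morphism
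$Y'\to Y$, and $\kbar(Y')=\Omega$ with the action just constructed.

It remains to check $(*)$ for $Z'=Y'/T$. Put $Z=Y/T$ and let
$\rho\colon Z'\to Z$ be the map induced by $\pi$. Over $\kbar$ it is
isomorphic to multiplication by $n$ on $\ov A$. Hence
$\rho^*\colon\Pic^0\ov Z\to\Pic^0\ov{Z'}$ is surjective. So a
$\gal_K$-invariant class in $\Pic^0\ov{Z'}$ is represented by a divisor of
the form $D'=\rho^*D$. For $\sigma\in\gal_K$ write
\[
\sigma D'-D'=\rho^*(\sigma D-D)=\dv f_\sigma,\qquad f_\sigma\in\kbar(Z')^* .
\]
This divisor is invariant under translation by $A[n](\kbar)$. As $Z'$ is
projective, $A[n](\kbar)$ acts on $f_\sigma$ through a character. Therefore
$f_\sigma^n\in\kbar(Z)\subset F$, that is, $f_\sigma\in\Theta$. Now apply
Lemma \ref{lem:descent} to $Z'_K$, the submodule $\Theta\cap\kbar(Z')^*$ and
the restriction of $r'$. It shows that the class of $D'$ comes from
$\Pic Z'_K$.
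\end{proof}

\begin{subsec}\emph{Proof of Main Theorem \ref{thm:main}(a).}
If $Y(k)\ne\emptyset$, then $\ob(Y)=0$ by Lemma \ref{lem:basic}(a).
Conversely, let $Y$ be a torsor with $\ob(Y)=0$ under an extension $G$ of an
abelian variety $A$ by a torus $T$. Let $m$ be the integer attached to $A$ by
Proposition \ref{prop:bounded}. Let $m'$ be the degree of a finite extension
splitting $T$, so that $m'$ kills $H^1(k,T)$. Apply Lemma \ref{lem:divide}
with $n=mm'$. We have $m[Y'/T]=0$, so $m[Y']$ lies in the image of
$H^1(k,T)$. Hence $[Y]=m'm[Y']=0$.
\qed
\end{subsec}

We shall use this result in the following form. The same deduction is made
for tori in \cite{BR}, where it is attributed to Colliot-Th\'el\`ene.

\begin{corollary}\label{cor:generic-point}
Let $k$ be a higher function field and $X$ be a smooth geometrically integral
$k$-variety with $\ob(X)=0$. If a torsor $Y$ under a semiabelian $k$-variety
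has a $k(X)$-point, then it has a $k$-point.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:basic}(b) we have $\ob(Y)=0$, and Theorem
\ref{thm:main}(a) applies.
\end{proof}

\begin{example}\label{ex:one-variable}
The bound on the transcendence degree in Definition \ref{def:hff} cannot be
lowered. Let $Y$ be a smooth projective curve of genus one over $\C(x)$ with
no rational point, such as the plane cubic $u^3+xv^3+x^2w^3=0$. The
elementary obstruction always vanishes over a field of dimension at most $1$
\cite[\S3]{Wittenberg}, so $\ob(Y)=0$. On the other hand, $Y$ has no point
over $\C(x,y)$, so $\ob(Y_{\C(x,y)})\ne0$ by Theorem \ref{thm:main}(a). Thus
(a) and the last assertion of (b) both fail over $\C(x)$.
\end{example}

\section{Extension and restriction of scalars}\label{sect:scalars}

Wittenberg \cite{Wittenberg} proved that $\ob(X)=0$ if the Albanese torsors
of all dense open subsets of $X$ are trivial. We need a version of this
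result which also applies to products, and we start with a general lemma.

\begin{lemma}\label{lem:pullback}
Let $u\colon U\to Y$ be a morphism of smooth geometrically integral
$k$-varieties. Assume that $u^*\colon\kbar[Y]^*\to\kbar[U]^*$ is bijective,
and that $u^*$ maps some $\gal$-submodule $\Lambda\subset\Pic\ov Y$
isomorphically onto $\Pic\ov U$. If $\ob(Y)=0$, then $\ob(U)=0$.
\end{lemma}

\begin{proof}
Let $\eta\in\ov Y$ be the image of the generic point of $\ov U$, and let $R$
be the local ring of $\ov Y$ at $\eta$. Let $\mathcal D$ be the group of
divisors on $\ov Y$ whose class lies in $\Lambda$ and whose support does not
contain $\eta$. Both $R^*$ and $\mathcal D$ are $\gal$-modules. Every line
bundle is trivial near $\eta$, so the map $\dv\colon R^*\to\mathcal D$ has
cokernel $\Lambda$. Its kernel is $\kbar[Y]^*$. By our assumptions, $u^*$ is
a quasi-isomorphism of complexes
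\[
[R^*\to\mathcal D]\longrightarrow[\kbar(U)^*\to\Div\ov U].
\]
Its cone is a short exact sequence of $\gal$-modules
\[
0\to R^*\xrightarrow{(u^*,\,\dv)}\kbar(U)^*\oplus\mathcal D\to\Div\ov U\to0 .
\]
Restrict an equivariant retraction $\kbar(Y)^*\to\kbar^*$ to $R^*$. By
\eqref{eq:div}, it extends equivariantly to $\kbar(U)^*\oplus\mathcal D$. A
constant $c\in R^*$ maps to $(c,0)$, so on $\kbar(U)^*$ this extension is a
retraction.
\end{proof}

\begin{subsec}\label{subsec:albanese}
We recall Serre's description of Albanese torsors \cite{Serre}; for
non-closed fields see \cite{Wittenberg}. Let $X$ be a smooth projective
geometrically integral $k$-variety, and let $a\colon X\to Z$ be the map to
its Albanese torsor. It induces an isomorphism $\bPic^0_Z\to\bPic^0_X$. Let
$U\subset X$ be the complement of a divisor, and let $M$ be the lattice of
divisors on $\ov X$ that are supported outside $\ov U$ and are algebraically
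equivalent to zero. There is a morphism $u\colon U\to Y$ to a torsor under a
semiabelian $k$-variety which, over $\kbar$, is universal among morphisms to
such torsors. There is also a morphism $q\colon Y\to Z$ with $qu=a|_U$. It is
a torsor under the torus with character lattice $M$, and its type is, up to
sign, the natural map $M\to\Pic^0\ov X=\Pic^0\ov Z$. The universal property,
applied to $\Gm$, shows that $u^*\colon\kbar[Y]^*\to\kbar[U]^*$ is bijective.
\end{subsec}

\begin{proposition}\label{prop:scalars}
Let $k$ be a higher function field and $l_1,\dots,l_r$ be finite extensions
of $k$. For each $i$ let $X_i$ be a smooth projective geometrically integral
$l_i$-variety with $\ob(X_i)=0$. Put $X=\prod_iR_{l_i/k}X_i$. Then
$\ob(X_K)=0$ for every field extension $K/k$.
\end{proposition}

\begin{proof}
For each $i$ choose a divisor on $X_i$ whose geometric components generate
$\NS\ov{X_i}$, and let $U_i$ be its complement. Let $Z_i$ and $Y_i$ be as in
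\ref{subsec:albanese}. By Corollary \ref{cor:generic-point}, applied over
$l_i$, the torsor $Y_i$ has an $l_i$-point. Define $U$, $Z$ and $Y$ from the
$U_i$, $Z_i$ and $Y_i$ in the same way as $X$ is defined from the $X_i$. We
obtain $k$-morphisms $a\colon X\to Z$, $u\colon U\to Y$ and
$q\colon Y\to Z$. As $Y(k)\ne\emptyset$, we have $\ob(Y_K)=0$. So it suffices
to check that $u_K$ satisfies the assumptions of Lemma \ref{lem:pullback}.

Let $\Kbar$ be an algebraic closure of $K$. Then $X_{\Kbar}=\prod_jX_j$,
where $j$ runs over the $k$-embeddings of the various $l_i$ into $\Kbar$, and
$X_j$ is the base change of $X_i$ along $j$. The same holds for $U$, $Z$ and
$Y$. We write $M_j$ for the lattice attached to $U_j\subset X_j$.
N\'eron--Severi groups, sets of irreducible components, and groups of units
modulo constants do not change under extensions of algebraically closed
fields. By Rosenlicht's lemma, units modulo constants are additive on
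products. Hence $u^*\colon\Kbar[Y]^*\to\Kbar[U]^*$ is bijective.

For a product $W=\prod_jW_j$ of smooth projective connected
$\Kbar$-varieties, restriction to the axes through a point gives a map
$\Pic W\to\bigoplus_j\NS W_j$ which does not depend on the point. Denote its
kernel by $\Pic'W$. By the theorem of the cube, a choice of base point gives
a decomposition
\[
\Pic'W=\bigoplus_j\Pic^0W_j\ \oplus\
\bigoplus_{j<j'}\Hom(\Alb W_j,\bPic^0_{W_{j'}}).
\]
Each map $X_j\to Z_j$ induces isomorphisms of Albanese and Picard varieties.
Hence $a^*\colon\Pic'Z_{\Kbar}\to\Pic'X_{\Kbar}$ is bijective.

The group of divisors on $X_{\Kbar}$ supported outside $U_{\Kbar}$ maps onto
$\bigoplus_j\NS X_j$, with kernel $M=\bigoplus_jM_j$. Therefore
\[
\Pic U_{\Kbar}=\operatorname{coker}[M\to\Pic'X_{\Kbar}].
\]
On the other hand, $q_{\Kbar}$ is a torsor under the torus with character
lattice $M$, so the kernel of $q^*\colon\Pic Z_{\Kbar}\to\Pic Y_{\Kbar}$ is
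the image of $M$. Put $\Lambda=q^*(\Pic'Z_{\Kbar})$. This subgroup is stable
under $\Gal(\Kbar/K)$, and
\[
\Lambda=\operatorname{coker}[M\to\Pic'Z_{\Kbar}].
\]
Since $qu=a|_U$, the map $u^*\colon\Lambda\to\Pic U_{\Kbar}$ is an
isomorphism.
\end{proof}

\begin{subsec}\emph{Proof of Main Theorem \ref{thm:main}(b) and (c).}
Products, extension of scalars and Weil restriction preserve birational
equivalence. By resolution of singularities we may therefore assume that the
given varieties are projective. Then (b) and the ``if'' part of (c) are
special cases of Proposition \ref{prop:scalars}. The ``only if'' part of (c)
follows from Lemma \ref{lem:basic}(c) and (b), applied to the canonical
morphism $(R_{l/k}X)_l\to X$.
\qed
\end{subsec}

\section{Homogeneous spaces}\label{sect:homogeneous}

We shall reduce Theorem \ref{thm:main}(d) to part (a) and to the following
known result. It is \cite[Theorem 3.8]{BCS}, whose hypotheses on the field
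hold by the period-index theorem \cite{deJong} and by Serre's Conjecture II
for function fields of surfaces \cite{dJHS}.

\begin{theorem}[Borovoi, Colliot-Th\'el\`ene, Skorobogatov]\label{thm:BCS}
Let $k$ be the function field of a surface over an algebraically closed field
of characteristic zero. Let $X$ be a homogeneous space of a connected linear
$k$-group with connected geometric stabilizers. If $\ob(X)=0$, then
$X(k)\ne\emptyset$.
\end{theorem}

The reduction works over any field. It follows the method of \cite{Borovoi}
and \cite[\S3]{BCS}.

\begin{subsec}\label{subsec:groups}
For a connected linear group $H$, let $H_1$ be the preimage in $H$ of the
derived group of $H/R_{\rm u}(H)$. This is the common kernel of the geometric
characters of $H$. It is connected, it has no non-trivial geometric
characters, and $H/H_1$ is a torus. Each of the conditions $\Pic\ov H=0$ and
$\Pic\ov{H_1}=0$ is equivalent to $H_1/R_{\rm u}(H)$ being simply connected
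\cite[\S6]{Sansuc}. Pulling back a $z$-extension of $H/R_{\rm u}(H)$, we see
that $H$ has a central extension by a torus for which these conditions hold.

For a connected algebraic group $G$, let $G^{\rm lin}$ be its largest
connected linear subgroup. It is normal, and $G/G^{\rm lin}$ is an abelian
variety. The quotient of $G$ by its center $Z(G)$ is linear, and
$G=G^{\rm lin}\cdot Z(G)^0$; see \cite{Rosenlicht}.
\end{subsec}

\begin{lemma}\label{lem:extension}
Every connected algebraic $k$-group $G$ has a central extension $G'\to G$ by
a $k$-torus such that $\Pic\ov{G'^{\,\rm lin}}=0$.
\end{lemma}

\begin{proof}
First let $k=\kbar$. Put $L=G^{\rm lin}$, $D=Z(G)^0$ and $C=L\cap D$. Choose
a central extension $1\to Q\to L'\to L\to1$, where $Q$ is a torus and
$\Pic L'=0$. Let $C'\subset L'$ be the preimage of $C$. For $c\in C'$, the
map $x\mapsto[c,x]$ sends the connected group $L'$ into the finite group
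$Q\cap L'_1$, so it is trivial. Thus $C'$ is central in $L'$. The characters
of $Q$ extend to the commutative linear group $C'$, so $C'\to C$ has a
homomorphic section. We use it to regard $C$ as a central subgroup of $L'$.
Then $G'=(L'\times D)/C$, with $C$ embedded antidiagonally, is a central
extension of $G=(L\times D)/C$ by $Q$, and $G'^{\,\rm lin}=L'$.

In general, such an extension $G''\to G_K$ exists over a finite extension
$K/k$. Let $G'$ be the pullback of $R_{K/k}G''\to R_{K/k}G_K$ along the
diagonal map $G\to R_{K/k}G_K$. This is a central extension of $G$ by a
torus. Over $\kbar$, its linear part is an extension of the linear part of
$G''$ by a torus, and so has trivial Picard group.
\end{proof}

\begin{proposition}\label{prop:fibration}
Let $X$ be a homogeneous space of a connected algebraic $k$-group $G$, with
connected geometric stabilizers. Then there are $k$-morphisms
$p\colon W\to X$ and $q\colon W\to Y$ with the following properties.

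\smallskip
(a) The morphism $p$ has a rational section.

\smallskip
(b) The variety $Y$ is a torsor under a semiabelian $k$-variety.

\smallskip
(c) For every $y\in Y(k)$, the fiber $W_y$ is a homogeneous space of a
connected linear $k$-group with connected geometric stabilizers, and
$\ob(W_y)=0$.
\end{proposition}

\begin{proof}
Dividing $G$ by the kernel of the action keeps the stabilizers connected, so
we may assume that the action is faithful. A geometric stabilizer then meets
$Z(G)$ trivially and is therefore linear. Next we replace $G$ by the group of
Lemma \ref{lem:extension}. The stabilizers are replaced by their extensions
by a torus, so they remain connected and linear. Thus we may assume that they
lie in $\ov L$, where $L=G^{\rm lin}$, and that $\Pic\ov{L_1}=0$.

Choose a finite extension $K/k$ and a point $x\in X(K)$, with stabilizer
$H\subset G_K$, such that the torus $H/H_1$ is split. The map
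$G_K/H_1\to X_K$ is a $G_K$-equivariant torsor under $H/H_1$. Let
$p\colon W\to X$ be the pullback of its Weil restriction along the diagonal
map $X\to R_{K/k}X_K$. This is a $G$-equivariant torsor under the
quasi-trivial torus $P=R_{K/k}(H/H_1)$. Hilbert's Theorem 90 gives (a).

The variety $W$ is a homogeneous space of $G\times P$. Let $w\in W(\kbar)$
lie over $x$. Its stabilizer is the graph of a homomorphism
$\psi\colon\ov H\to\ov P$. Up to inversion, one component of $\psi$ is the
projection $\ov H\to\ov H/\ov{H_1}$. Hence $\ker\psi=\ov{H_1}$. As
$\ov{H_1}\subset\ov{L_1}$, the stabilizer of $w$ in the normal subgroup
$\ov{L_1}=\ov{L_1}\times1$ of $\ov G\times\ov P$ is $\ov{H_1}$.

Let $q\colon W\to Y=W/L_1$ be the quotient. It exists over $\kbar$ as a
homogeneous space of $\ov G\times\ov P$, and it descends to $k$. The group
$(G\times P)/L_1$ is an extension of the abelian variety $G/L$ by the torus
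$L/L_1\times P$, so it is semiabelian. It acts transitively on $Y$. Hence $Y$
is a torsor under a quotient of this group, which proves (b).

For $y\in Y(k)$, the fiber $W_y$ is a homogeneous space of $L_1$ with
connected geometric stabilizers, and $\ov{W_y}\cong\ov{L_1}/\ov{H_1}$ as a
variety. Since $\ov{L_1}$ has no non-trivial characters, we have
$\kbar[W_y]^*=\kbar^*$. In the exact sequence
\[
\Hom(\ov{H_1},\Gm)\to\Pic(\ov{L_1}/\ov{H_1})\to\Pic\ov{L_1}
\]
of \cite[Proposition 6.10]{Sansuc}, both outer terms vanish. Hence
$\ob(W_y)=0$ by Lemma \ref{lem:basic}(d).
\end{proof}

\begin{subsec}\emph{Proof of Main Theorem \ref{thm:main}(d).}
If $X(k)\ne\emptyset$, then $\ob(X)=0$. Conversely, assume that $\ob(X)=0$,
and let $W$ and $Y$ be as in Proposition \ref{prop:fibration}. A rational
section of $p$ gives a $k(X)$-point of $Y$. By Corollary
\ref{cor:generic-point} there is a point $y\in Y(k)$. By Theorem
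\ref{thm:BCS} the fiber $W_y$ has a $k$-point, and $p$ maps it to a $k$-point
of $X$.
\qed
\end{subsec}

In view of Lemma \ref{lem:basic}(a), we obtain the following corollary.

\begin{corollary}
Let $k$ and $X$ be as in Theorem \ref{thm:main}(d). If $X$ has a zero-cycle
of degree $1$, then it has a $k$-point.
\qed
\end{corollary}

\section{Examples over $\C((s))((t))$}\label{sect:examples}

In this section $k=\C((s))((t))$. Recall that $\gal\cong\widehat\Z^2$. Every
finite extension of $k$ is generated by roots of Laurent monomials in $s$ and
$t$, and is isomorphic to $k$. The field $k$ carries a henselian valuation of
rank $2$ with residue field $\C$, and ``good reduction'' refers to this
valuation. Let $E$ be an elliptic curve over $k$ with good reduction. By
Hensel's lemma, $E(k)$ is divisible and contains all torsion points of $E$.
The reduction map on $E(\kbar)$ is $\gal$-invariant, and it is injective on
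torsion points.

The following lemma is analogous to the criterion of \cite{BCS} over $p$-adic
fields.

\begin{lemma}\label{lem:criterion}
Let $X$ be a smooth projective geometrically integral $k$-variety. If
$\Pic X\to(\Pic\ov X)^\gal$ is surjective, then $\ob(X)=0$.
\end{lemma}

\begin{proof}
Let $\mu\cong\Q/\Z$ be the group of roots of unity in $\kbar$; the action of
$\gal$ on it is trivial. We first show that, functorially in the
$\gal$-module $M$,
\begin{equation}\label{eq:duality}
\Ext^2_\gal(M,\mu)\cong\Hom(M^\gal,\mu).
\end{equation}
Let $I$ be the module of locally constant functions $\gal\to\mu$. We have
$\Hom_\gal(M,I)=\Hom(M,\mu)$, so $I$ is injective. On locally constant
functions from $\widehat\Z$ to a torsion abelian group, the difference
operator is surjective, and its kernel consists of the constants. Applying
this to each of two generators $\sigma,\tau$ of $\gal$, we see that the
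Koszul complex $I\to I^2\to I$ of $\sigma-1$ and $\tau-1$ is a resolution of
$\mu$. Hence $\Ext^2_\gal(M,\mu)$ is the cokernel of the map obtained by
applying the exact functor $\Hom(-,\mu)$ to
$(\sigma-1,\tau-1)\colon M\to M^2$. This proves \eqref{eq:duality}.

Now put $M=\Pic\ov X$, and let $\varepsilon\in\Ext^2_\gal(M,\kbar^*)$ be the
image of $\ob(X)$ under the connecting map of
\[
0\to\kbar(X)^*/\kbar^*\to\Div\ov X\to M\to0 .
\]
This map is injective by \eqref{eq:div}, so we must show that
$\varepsilon=0$. By Lemma \ref{lem:basic}(a), $\varepsilon$ is torsion. Since
$\kbar^*/\mu$ is a $\Q$-vector space, $\varepsilon$ comes from some
$\varepsilon'\in\Ext^2_\gal(M,\mu)$. By assumption, every equivariant map
$\Z\to M$ lifts to $\Div\ov X$, so the pullback of $\varepsilon$ along it is
zero. The same is then true of $\varepsilon'$, because
$H^2(\gal,\mu)=H^2(\gal,\kbar^*)$. By \eqref{eq:duality}, $\varepsilon'=0$.
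\end{proof}

\begin{lemma}\label{lem:quadratic}
Let $E$ be an elliptic curve over $k$ with good reduction, and let $X$ be an
$E$-torsor with a point over a quadratic extension of $k$. Then
$\Pic X\to(\Pic\ov X)^\gal$ is surjective.
\end{lemma}

\begin{proof}
The cokernel is $\ker[\Br k\to\Br X]$, so it is killed by $2$, and it is zero
if $X(k)\ne\emptyset$. Suppose that $X(k)=\emptyset$. Since $X=\bPic^1_X$,
there is no invariant class of degree $1$. Hence $(\Pic\ov X)^\gal$ is
generated by the class of a closed point of degree $2$ and by
$(\Pic^0\ov X)^\gal=E(k)$. As $E(k)$ is divisible, the cokernel is zero.
\end{proof}

\begin{subsec}\label{subsec:product}
\emph{Proof of Theorem \ref{thm:examples}(a).}
Let $E$ be any elliptic curve over $k$ with good reduction, for instance a
constant one. Choose a basis $e_1,e_2$ of $E[2]$ and a basis $\chi_1,\chi_2$
of $\Hom(\gal,\Z/2\Z)$. Let $X_1$, $X_2$ and $X_3$ be the $E$-torsors defined
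by the cocycles
\[
\chi_1e_1,\qquad\chi_2e_2,\qquad c=\chi_1e_1+\chi_2e_2 .
\]
(Torsors like $X_3$ go back to Lang and Tate \cite{LT}.) Each of $X_1$ and
$X_2$ is split by a quadratic extension. By Lemmas \ref{lem:criterion} and
\ref{lem:quadratic} we have $\ob(X_1)=0$ and $\ob(X_2)=0$. Addition on $E$
defines a morphism $X_1\times X_2\to X_3$. So by Lemma \ref{lem:basic}(b) it
suffices to show that $\ob(X_3)\ne0$.

We identify $X_3(\kbar)$ with $E(\kbar)$, where $\sigma$ acts by
$P\mapsto\sigma P+c_\sigma$. The class of the divisor $2[0]$ is invariant,
because $c_\sigma\in E[2]$. Suppose that $\ob(X_3)=0$. By Lemma
\ref{lem:descent} and the Riemann--Roch theorem, this class contains an
invariant effective divisor, necessarily of the form $[P]+[-P]$. Thus
$\sigma P+c_\sigma=\pm P$ for every $\sigma\in\gal$. Denote reduction by a
tilde. The homomorphism $c\colon\gal\to E[2]$ is surjective, so
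$\widetilde P+\widetilde e=\pm\widetilde P$ for every $e\in E[2]$. For
$e\ne0$ this forces $2\widetilde P=\widetilde e$. There are three such $e$,
with distinct reductions, which is a contradiction.
\qed
\end{subsec}

\begin{subsec}\emph{Proof of Theorem \ref{thm:examples}(b).}
The extension $l/k$ is Galois. Choose $\gamma\ne1$ in $\Gal(l/k)$. There is a
root $\pi\in l$ of a Laurent monomial in $s$ and $t$ such that
$\gamma\pi=\zeta\pi$ for a root of unity $\zeta\ne1$. Replacing $\pi$ by
$\pi^{-1}$ if necessary, we may assume that $\pi$ has positive valuation.
Consider the elliptic curves
\[
E\colon\ y^2=x(x-1)(x-2-\pi),\qquad
{}^\gamma E\colon\ y^2=x(x-1)(x-2-\zeta\pi)
\]
over $l$. Both have good reduction, and both are defined over $\C(\pi)$. At
the place $\pi=-1$ of $\C(\pi)$, the first has potentially multiplicative
reduction and the second has good reduction. Hence $E$ and ${}^\gamma E$ are
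not geometrically isogenous.

Since $l\cong k$, the results of this section apply over $l$. Let $X_1$ and
$X_2$ be the $E$-torsors constructed in \ref{subsec:product}, and put
\[
X=X_1\times_l{}^\gamma X_2 .
\]
This is a torsor under $E\times{}^\gamma E$. As the two factors are not
isogenous, $\Pic\ov X$ is the direct sum of the geometric Picard groups of
$X_1$ and ${}^\gamma X_2$. Lemmas \ref{lem:quadratic} and
\ref{lem:criterion} now give $\ob(X)=0$.

On the other hand, $(R_{l/k}X)_l$ is the product of all Galois conjugates of
$X$. The factor $X$ maps to $X_1$, and the factor ${}^{\gamma^{-1}}X$ maps to
$X_2$. We obtain a morphism $(R_{l/k}X)_l\to X_1\times_lX_2$. Since
$\ob(X_1\times_lX_2)\ne0$, Lemma \ref{lem:basic}(b) and (c) show that
$\ob(R_{l/k}X)\ne0$.
\qed
\end{subsec}

\end{document}
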